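# A short proof of the frame theorem for wave packet smoothness spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bytchenkoff and Voigtlaender proved that sufficiently dense wave packet systems are atomic decompositions and Banach frames for the wave packet smoothness spaces $\mathcal W^{p,q}_s(\alpha,\beta)$, $0<p,q\le\infty$. We give a self-contained proof from three elementary lemmas, under weaker hypotheses on the generators. The same lemmas show that the frame operator is invertible on these spaces, including in the quasi-Banach range.

## 1. The theorem

### Setting

The following definitions are those of [1]. Write $\langle x\rangle=1+|x|$, let $B_R\subset\mathbb R^2$ be the open disc of radius $R$ about $0$, and put
$$\hat f(\xi)=\int f(x)e^{-2\pi\mathrm i x\cdot\xi}\,dx,\qquad a(D)f=\mathcal F^{-1}(a\hat f).$$

Fix $0\le\beta\le\alpha<1$ and $0<\varepsilon<1/32$. The index set $I$ consists of $0$ and the integer triples $i=(j,m,\ell)$ with
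$$j\ge1,\qquad 0\le m\le\lceil2^{(1-\alpha)j-1}\rceil,\qquad 0\le\ell\le\lceil10\cdot2^{(1-\beta)j}\rceil .$$
For such a triple let $\lambda_i=2^j$, let $R_i$ be the rotation through $\frac\pi5\ell\lambda_i^{\beta-1}$, and put
$$T_i=R_i\begin{pmatrix}\lambda_i^\alpha&0\\0&\lambda_i^\beta\end{pmatrix},\qquad b_i=R_i\begin{pmatrix}\lambda_i/2+m\lambda_i^\alpha\\0\end{pmatrix},\qquad U_i=(-\varepsilon,1+\varepsilon)\times(-1-\varepsilon,1+\varepsilon).$$
Put $\lambda_0=1$, $T_0=\mathrm{Id}$, $b_0=0$ and $U_0=B_4$. For all $i$, write
$$S_iv=T_iv+b_i,\qquad \Delta_i=\det T_i=\lambda_i^{\alpha+\beta}.$$

Fix a *regular partition of unity*: functions $\phi_i\in C_c^\infty(S_iU_i)$ with $\sum_i\phi_i=1$ and $\sup_i\|\partial^\theta(\phi_i\circ S_i)\|_\infty<\infty$ for every $\theta$. The appendix proves that one exists and that the choice is immaterial.

Let $Z'$ be the dual of $\mathcal F(C_c^\infty)$, so that the Fourier transform identifies $Z'$ with $\mathcal D'(\mathbb R^2)$. The space $\mathcal W=\mathcal W^{p,q}_s(\alpha,\beta)\subset Z'$ and the solid quasi-Banach space $\mathcal C=\mathcal C_s^{p,q}\subset\mathbb C^{I\times\mathbb Z^2}$ are defined by
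$$\|f\|_{\mathcal W}=\big\|\big(\lambda_i^s\|\phi_i(D)f\|_{L^p}\big)_i\big\|_{\ell^q},\qquad \|c\|_{\mathcal C}=\big\|\big(w_i\|(c_{ik})_k\|_{\ell^p}\big)_i\big\|_{\ell^q},$$
where $w_i=\lambda_i^s\Delta_i^{1/2-1/p}$.

Given two generators $\gamma_0,\gamma\in L^1$, put $\gamma_i=\gamma$ for $i\ne0$. The *wave packet system* with step $\delta>0$ is
$$\psi_{ik}(x)=\Delta_i^{1/2}e^{2\pi\mathrm i b_i\cdot(x-x_{ik})}\gamma_i\big(T_i^\top(x-x_{ik})\big),\qquad x_{ik}=\delta T_i^{-\top}k,\quad k\in\mathbb Z^2 .$$

**Theorem.** *Fix $p_0,q_0\in(0,1]$ and $s_0\ge0$, and put*
$$r=p_0,\qquad\tau=\min(p_0,q_0),\qquad N=\lfloor2/r\rfloor+1,\qquad M_0=\frac{s_0+2/\tau+\alpha(N+4/r)}{1-\alpha}.$$
*Suppose that the generators have $C^\infty$ Fourier transforms, that $\hat\gamma_i$ has no zero in $\overline{U_i}$, and that for some $K>M_0+2/r-2$,*
$$|\partial^\theta\hat\gamma_i(\xi)|\le C\langle\xi\rangle^{-K}\qquad(|\theta|\le N).\tag{1}$$
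*Then there is $\delta_0>0$ such that the following hold for all $\delta\in(0,\delta_0]$, $p\in[p_0,\infty]$, $q\in[q_0,\infty]$ and $|s|\le s_0$.*

**(a) Atomic decomposition.** *The synthesis map $\Sigma c=\sum c_{ik}\psi_{ik}$ is bounded from $\mathcal C$ to $\mathcal W$ and has a bounded linear right inverse. The series converges unconditionally in the weak-$*$ topology of $Z'$.*

**(b) Banach frame.** *There is a bounded analysis map $A:\mathcal W\to\mathcal C$ with $Af=(\langle f,\psi_{ik}\rangle_{L^2})_{i,k}$ for $f\in L^2\cap\mathcal W$. It has a bounded linear left inverse.*

**(c) Frame operator.** *$\Sigma A$ is boundedly invertible on $\mathcal W$.*

*The action of each of these maps and inverses is independent of $(p,q,s)$.*

### This contains the main theorem of [1]

Parts (a) and (b) are the conclusions of Theorems 9.3 and 9.4 of [1]. Each of those theorems assumes our smoothness and nonvanishing conditions. Each also assumes, for a range of $\theta$ that includes $|\theta|\le N$, a bound
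$$|\partial^\theta\hat\gamma_i(\xi)|\le C\langle\xi\rangle^{-\kappa}\langle\xi_1\rangle^{-\kappa_1}\langle\xi_2\rangle^{-\kappa_2}.$$
In both theorems $\kappa_2\ge\kappa_1=2/\tau$ and
$$(1-\alpha)\kappa\ \ge\ 3+s_0+\frac{3+\alpha}\tau+\frac{5\alpha}r\ >\ s_0+\frac2\tau+\alpha\Big(1+\frac6r\Big)\ \ge\ (1-\alpha)M_0 .$$
Since $\langle\xi_1\rangle\langle\xi_2\rangle\ge\langle\xi\rangle$, condition (1) holds with $K=\kappa+2/\tau>M_0+2/r-2$. The remaining hypotheses of [1] are not needed.

### Previous proofs and what is new

The only previous proof of (a) and (b) that I know is the original one; the sequel [5] quotes the result. That proof has three layers:

1. a study of the covering $(S_iU_i)$ [1, §§3–5];
2. a Schur-type estimate, proved by a long case analysis of rotated rectangles [1, §§9.1–9.4 and Appendices A–C];
3. two discretisation theorems from Voigtlaender's 179-page memoir [2], in the form given in [3].

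Romero, van Velthoven and Voigtlaender [4] found a simpler substitute for the third layer, which also inverts the frame operator. It applies to general coverings, but it is restricted to $p,q\ge1$ and takes Schur-type estimates as hypotheses. They expect, but do not prove, an extension to the quasi-Banach range.

The proof below replaces all three layers. It uses only basic distribution theory, Fourier series, Schur's test and the Neumann series. There are two simplifications.

- A symmetric measure of separation between frequency boxes reduces the geometry to two cases, one of them trivial.
- Cutting off $\hat\gamma_i$ at radius about $1/\delta$ makes reconstruction exact. The error is then the analysis or synthesis operator of the discarded tail, so one boundedness lemma also proves that the error is small. No oscillation estimates or amalgam spaces are needed, and (a) and (b) are proved together.

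The weaker hypothesis (1), and part (c) for $\min(p,q)<1$, also appear to be new. For example, take $\alpha=\beta=\frac12$, $p_0=q_0=1$ and $s_0=0$. Then (1) holds for generators in $C_c^{12}$, whereas [1] asks for $C_c^{50}$ in (a) and $C_c^{47}$ in (b).

Several ingredients are classical. Lemma 3 is the "painless expansion" of [6]; see [7] for decomposition spaces. Lemma 2 is an almost-orthogonality estimate in the style of [8], and Lemma 1 resembles Hörmander's temperance condition [11]. Perturbation of band-limited frames is used in [9, 10] to construct new generators; here the generators are given and the band-limited system varies with $\delta$. Dividing the partition of unity by $\hat\gamma_i$ is as in [2]. The comparison with a Fourier multiplier in (c) follows [4].

### Conventions

Fix $M$ with $M_0<M<K+2-2/r$, and put
$$\mu=(1-\alpha)M-\alpha N,\qquad\sigma=\mu-s_0-4\alpha/r,\qquad\nu=K-M+2-2/r .$$
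Then $M\ge\mu\ge\sigma>2/\tau\ge2$ and $\nu>0$. Fix a real $\chi\in C_c^\infty(B_5)$ with $\chi=1$ on $B_4$. Implicit constants may depend on the fixed data, but never on $p,q,s,\delta$ or the indices.

## 2. Geometry

Directly from the definitions,
$$\|T_i\|=\lambda_i^\alpha,\qquad\|T_i^{-1}\|\le1,\qquad\#\{i:\lambda_i\le R\}\lesssim R^2,\tag{2}$$
and $\lambda_i/2\le|b_i|\le2\lambda_i$ for $i\ne0$. Since $\alpha<1$, the family $(S_iB_R)_i$ is locally finite for every $R$.

For $i,n\in I$ define the symmetric quantities
$$d_{in}=\min_{\xi\in\mathbb R^2}\big(1+|S_i^{-1}\xi|+|S_n^{-1}\xi|\big),\qquad\rho_{in}=d_{in}^{1/(1-\alpha)} .$$

**Lemma 1.** *For $i,n\in I$ and $R\ge1$,*
$$\lambda_i/\lambda_n\lesssim\rho_{in},\qquad\|T_i^{-1}T_n\|\lesssim\rho_{in}^\alpha,\qquad\#\{n:\rho_{in}\le R\}\lesssim R^2 .$$
*Consequently $\sup_i\sum_n\rho_{in}^{-t}<\infty$ for every $t>2$.*

*Proof.* Write $d=d_{in}$ and $\lambda=\max(\lambda_i,\lambda_n)$.

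*Far pairs: $\lambda^{1-\alpha}\le8d$.* Here $\lambda\lesssim\rho_{in}$. Both estimates, and the count of such pairs, follow from (2).

*Near pairs: $\lambda^{1-\alpha}>8d$.* Choose $\xi=S_iu=S_nv$ with $|u|+|v|\le d$. Then
$$|\xi-b_i|+|\xi-b_n|\le\lambda^\alpha d<\lambda/8 .$$
As $\lambda>1$, one of $b_i,b_n$ has length at least $\lambda/2$. Hence $b_i$, $b_n$ and $\xi$ all have length at least $3\lambda/8$. It follows that $i,n\ne0$ and $\lambda_i,\lambda_n\in\{\lambda/4,\lambda/2,\lambda\}$.

The angle between $\xi$ and $b_i$ is acute, and the distance from $\xi$ to the line $\mathbb Rb_i$ is $\lambda_i^\beta|u_2|\le\lambda^\beta d$. So this angle is $O(\lambda^{\beta-1}d)$. The same holds for $b_n$. If $\vartheta$ is the angle between $b_i$ and $b_n$, we obtain
$$\big||b_i|-|b_n|\big|\le\lambda^\alpha d,\qquad\vartheta\lesssim\lambda^{\beta-1}d\le\lambda^{\beta-\alpha}.\tag{3}$$
The diagonal entries of $T_i^{-1}T_n$ are $O(1)$, and its off-diagonal entries are $O(\lambda^{\alpha-\beta}\vartheta)=O(1)$. This proves both estimates.

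To count near pairs, fix $i$. There are at most five choices of $\lambda_n$. For each, the radii $|b_n|$ have spacing $\lambda_n^\alpha$, and the rotation angles lie in $[0,3\pi]$ with spacing $\frac\pi5\lambda_n^{\beta-1}$. Since $d\le\rho_{in}\le R$, (3) leaves $O(R)$ radii and $O(R)$ angles.

The last assertion follows by summing over dyadic ranges of $\rho_{in}$. ∎

A *profile* is a family $g=(g_i)_{i\in I}$ of $C^\infty$ functions with
$$\|g\|:=\sup_{i\in I}\ \max_{|\theta|\le N}\ \sup_{v\in\mathbb R^2}\ \langle v\rangle^M|\partial^\theta g_i(v)|<\infty .$$
For $v\in B_5$ we have $d_{in}\le6\langle S_i^{-1}S_nv\rangle$. The chain rule and Lemma 1 therefore give
$$\big|\partial^\theta(g_i\circ S_i^{-1}\circ S_n)(v)\big|\lesssim\|g\|\,\rho_{in}^{\alpha N}d_{in}^{-M}=\|g\|\,\rho_{in}^{-\mu}\qquad(v\in B_5,\ |\theta|\le N).\tag{4}$$

## 3. Boundedness of analysis and synthesis

For a profile $g$ and a step $\delta$, define $\psi^g_{ik}\in L^2$ by
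$$\hat\psi^g_{ik}(\xi)=\Delta_i^{-1/2}g_i(S_i^{-1}\xi)\,e^{-2\pi\mathrm i x_{ik}\cdot\xi}.$$
The profile $g_i=\hat\gamma_i$ gives the system $\psi_{ik}$. Writing $\hat f[u]$ for the action of the distribution $\hat f$ on a test function $u$, put
$$\Sigma_gc=\sum_{i,k}c_{ik}\psi^g_{ik},\qquad(A_gf)_{ik}=\sum_n\hat f\Big[\phi_n\overline{\hat\psi^g_{ik}}\Big].$$
These formulas are additive in $g$ and do not involve $p,q,s$.

If the supports of $\phi_i$ and $\phi_n$ meet, then $d_{in}\le9$. So $\sum_n|\phi_n|\lesssim1$ by Lemma 1. For $f\in L^2$, dominated convergence and Plancherel's theorem now give $(A_gf)_{ik}=\langle f,\psi^g_{ik}\rangle_{L^2}$.

**Lemma 2.** *For $0<\delta\le1$,*
$$\|\Sigma_g\|_{\mathcal C\to\mathcal W}\lesssim\delta^{2/p-2/r}\|g\|,\qquad\|A_g\|_{\mathcal W\to\mathcal C}\lesssim\delta^{-2/p}\|g\| .$$
*The series for $\Sigma_gc$ converges unconditionally in $Z'$, and the series for $(A_gf)_{ik}$ converges absolutely.*

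*Proof.* Assume $\|g\|=1$. We use Schur's test in the following form. If $J\ge0$ satisfies $\sup_x\int J(x,y)\,dy\le a$ and $\sup_y\int J(x,y)\,dx\le b$, for two $\sigma$-finite measures, then $F\mapsto\int J(\cdot,y)F(y)\,dy$ has $L^t\to L^t$ norm at most $a^{1-1/t}b^{1/t}$ for $1\le t\le\infty$.

*Step 1: estimates for one pair.* Fix $i,n$ and write
$$\rho=\rho_{in},\qquad L=\delta^{-2}\rho^{2\alpha},\qquad E_k(x)=\langle T_n^\top(x-x_{ik})\rangle^{-N},\qquad\chi_n=\chi\circ S_n^{-1}.$$
Substitute $\xi=S_nv$ in the Fourier inversion integral, integrate by parts up to $N$ times, and use (4). This gives
$$|\phi_n(D)\psi^g_{ik}|+|\chi_n(D)\psi^g_{ik}|\lesssim\rho^{-\mu}\Delta_n\Delta_i^{-1/2}E_k.\tag{5}$$

The points $T_n^\top x_{ik}$, $k\in\mathbb Z^2$, are separated by at least $\delta/\|T_n^{-1}T_i\|\gtrsim\delta\rho^{-\alpha}$. So a unit square contains $O(L)$ of them. Since $Nr>2$,
$$\sum_kE_k(x)^r\lesssim L,\qquad\int E_k(x)^r\,\Delta_n\,dx\lesssim1 .$$
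Apply Schur's test with $t=p/r$ to the kernel $E_k(x)^r$ and to its transpose, using counting measure and $\Delta_n\,dx$. We get
$$\Big\|\Big(\sum_k|c_k|^rE_k^r\Big)^{1/r}\Big\|_{L^p}\lesssim\Delta_n^{-1/p}L^{1/r-1/p}\|c\|_{\ell^p},\tag{6}$$
$$\big\|\big(\Delta_n^{1/r}\|FE_k\|_{L^r}\big)_k\big\|_{\ell^p}\lesssim(\Delta_nL)^{1/p}\|F\|_{L^p}.\tag{7}$$

By Lemma 1, $(\lambda_n/\lambda_i)^{\pm s}\lesssim\rho^{s_0}$ and $(\Delta_n/\Delta_i)^{\pm1}\lesssim\rho^{2\alpha}$. Hence, for $|a|\le1/r$ and $0\le b\le1/r$,
$$\rho^{-\mu}(\lambda_n/\lambda_i)^{\pm s}(\Delta_n/\Delta_i)^aL^b\lesssim\delta^{-2b}\rho^{-\sigma}.\tag{8}$$

*Step 2: summing over pairs.* Since $\sigma\tau>2$ and $\rho_{in}$ is symmetric, Lemma 1 and Schur's test with $t=q/\tau$ give
$$\Big\|\Big(\Big(\sum_n(\rho_{in}^{-\sigma}y_n)^\tau\Big)^{1/\tau}\Big)_i\Big\|_{\ell^q}\lesssim\|y\|_{\ell^q}\qquad(y_n\ge0).\tag{9}$$
We will combine this with the subadditivity of $\|\cdot\|_p^\tau$, which holds because $\tau\le\min(1,p)$.

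*Step 3: synthesis.* For $c\in\mathcal C$ put
$$G_{ni}=\rho^{-\mu}\Delta_n\Delta_i^{-1/2}\sum_k|c_{ik}|E_k,\qquad G_n=\sum_iG_{ni}.$$
The inequality $\|\cdot\|_{\ell^1}\le\|\cdot\|_{\ell^r}$, followed by (6) and (8), gives
$$\begin{aligned}\lambda_n^s\|G_{ni}\|_p&\lesssim\rho^{-\mu}(\lambda_n/\lambda_i)^s(\Delta_n/\Delta_i)^{1-1/p}L^{1/r-1/p}\,w_i\|(c_{ik})_k\|_p\\&\lesssim\delta^{2/p-2/r}\rho^{-\sigma}\,w_i\|(c_{ik})_k\|_p .\end{aligned}$$
By (9),
$$\big\|(\lambda_n^s\|G_n\|_p)_n\big\|_{\ell^q}\lesssim\delta^{2/p-2/r}\|c\|_{\mathcal C}.$$

In particular $G_n(y)<\infty$ for some $y$. The form of $E_k$ gives $G_n(x)\le\langle T_n^\top(x-y)\rangle^NG_n(y)$, so $G_n$ is polynomially bounded. By (5),
$$\sum_{i,k}|c_{ik}\,\phi_n(D)\psi^g_{ik}|\lesssim G_n,$$
and therefore $\sum c_{ik}\phi_n(D)\psi^g_{ik}$ converges unconditionally in $\mathcal S'$. Since the partition is locally finite, $\sum c_{ik}\hat\psi^g_{ik}$ converges unconditionally in $\mathcal D'$. Finally, $|\phi_n(D)\Sigma_gc|\lesssim G_n$, which proves the bound for $\Sigma_g$.

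*Step 4: analysis.* If $F$ is a Schwartz function with $\hat F$ supported in a set $\Omega$ of finite measure, then
$$\|F\|_1\le|\Omega|^{1/r-1}\|F\|_r .$$
This is Nikol'skii's inequality. It follows from $\|F\|_1\le\|F\|_\infty^{1-r}\|F\|_r^r$ and $\|F\|_\infty\le|\Omega|\,\|F\|_1$.

Let $f\in\mathcal W$ and $f_n=\phi_n(D)f$. Since $\chi_n\phi_n=\phi_n$, the $n$-th term of $(A_gf)_{ik}$ is
$$a^n_{ik}=\int f_n\,\overline{\chi_n(D)\psi^g_{ik}}\,dx .$$
All derivatives of $f_n$ are polynomially bounded, because $\hat f_n$ has compact support. So the integrand is a Schwartz function, and its Fourier transform is supported in $S_nB_5-S_nB_5=T_nB_{10}$. Nikol'skii's inequality and (5) give
$$|a^n_{ik}|\lesssim\rho^{-\mu}\Delta_i^{-1/2}\Delta_n^{1/r}\|f_nE_k\|_r .$$
By (7) and (8),
$$\begin{aligned}w_i\|(a^n_{ik})_k\|_p&\lesssim\rho^{-\mu}(\lambda_i/\lambda_n)^s(\Delta_n/\Delta_i)^{1/p}L^{1/p}\,\lambda_n^s\|f_n\|_p\\&\lesssim\delta^{-2/p}\rho^{-\sigma}\,\lambda_n^s\|f_n\|_p .\end{aligned}$$
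Now (9) gives $\|(\sum_n|a^n_{ik}|)_{i,k}\|_{\mathcal C}\lesssim\delta^{-2/p}\|f\|_{\mathcal W}$. ∎

## 4. Exact reconstruction for band-limited profiles

**Lemma 3.** *Let $g,h$ be profiles with $g_i,h_i\in C_c^\infty(B_{1/(2\delta)})$ for all $i$. Then, on $\mathcal W$,*
$$\delta^2\Sigma_gA_h=a(D),\qquad\text{where }a=\sum_i(g_i\overline{h_i})\circ S_i^{-1}.$$

*Proof.* Fix $f\in\mathcal W$, $u\in C_c^\infty$ and $i\in I$. Put $G=g_i\circ S_i^{-1}$ and $H=h_i\circ S_i^{-1}$. Both are supported in the interior of the rectangle $S_i([-\frac1{2\delta},\frac1{2\delta}]^2)$. The functions
$$e_k(\xi)=\delta\Delta_i^{-1/2}e^{2\pi\mathrm i x_{ik}\cdot\xi}$$
form an orthonormal basis of $L^2$ of this rectangle. By definition,
$$\delta\hat\psi^g_{ik}=G\overline{e_k},\qquad\delta(A_hf)_{ik}=\hat f[\overline He_k].$$
The Fourier series of the smooth function $Gu$ converges uniformly with all derivatives on the rectangle. After multiplication by $\overline H$ it converges in $C_c^\infty$. Hence
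$$\delta^2\sum_k(A_hf)_{ik}\int\hat\psi^g_{ik}u=\sum_k\langle Gu,e_k\rangle_{L^2}\,\hat f[\overline He_k]=\hat f[G\overline Hu].$$
Now sum over $i$. By local finiteness, only finitely many $i$ contribute. ∎

In particular, for $\delta=1/10$, the profile $\Phi=(\phi_i\circ S_i)_i$ and the constant profile $\chi$ satisfy
$$\mathrm{Id}=10^{-2}\,\Sigma_\Phi A_\chi.\tag{10}$$
This shows that $\mathcal W$ is complete. Indeed, if $(f^{(l)})$ is Cauchy in $\mathcal W$, then $A_\chi f^{(l)}$ converges to some $c\in\mathcal C$, and so $f^{(l)}\to10^{-2}\Sigma_\Phi c$. Since $\|\cdot\|_{\mathcal W}^\tau$ is subadditive, every operator at distance less than $1$ from the identity is invertible by its Neumann series.

## 5. Proof of the theorem

### Parts (a) and (b)

Let $g_i=\hat\gamma_i$. By Lemma 2, $\Sigma=\Sigma_g$ and $A=A_g$ are bounded. It remains to construct the inverses.

For $\delta\le1/10$ put
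$$g_i^\flat(v)=\chi(10\delta v)\,g_i(v),\qquad h_i=\overline{(\phi_i\circ S_i)/g_i},$$
with $h_i=0$ outside $U_i$. There are only two distinct $g_i$, and each is bounded away from zero on $\overline{U_i}$, so $\|h\|\lesssim1$.

The function $g_i^\flat$ is supported in $B_{1/(2\delta)}$ and equals $g_i$ on $B_{2/(5\delta)}\supset U_i$. By (1) and the Leibniz rule,
$$\|g^\flat\|\lesssim1,\qquad\|g-g^\flat\|\lesssim\delta^{K-M}.\tag{11}$$
Since $g_i^\flat\overline{h_i}=\phi_i\circ S_i$, Lemma 3 gives $\delta^2\Sigma_{g^\flat}A_h=\delta^2\Sigma_hA_{g^\flat}=\mathrm{Id}$. Therefore
$$\delta^2\Sigma A_h-\mathrm{Id}=\delta^2\Sigma_{g-g^\flat}A_h,\qquad\delta^2\Sigma_hA-\mathrm{Id}=\delta^2\Sigma_hA_{g-g^\flat}.$$
By Lemma 2 and (11), both right-hand sides have norm
$$\lesssim\delta^{2}\,\delta^{-2/r}\,\delta^{K-M}=\delta^\nu .$$
Choose $\delta_0$, independently of $p,q,s$, so that these norms are at most $1/2$ for $\delta\le\delta_0$. Then $\Sigma A_h$ and $\Sigma_hA$ are invertible. Thus $A_h(\Sigma A_h)^{-1}$ is a bounded right inverse of $\Sigma$, and $(\Sigma_hA)^{-1}\Sigma_h$ is a bounded left inverse of $A$.

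The terms of the Neumann series do not depend on $(p,q,s)$. Neither do their sums. Indeed, if a sequence converges in two of the spaces, apply $\phi_n(D)$ and pass to an almost everywhere convergent subsequence. The two limits then have the same $n$-th piece for every $n$, so they are equal. This proves (a) and (b), and hence Theorems 9.3 and 9.4 of [1]. ∎

### Part (c)

By Lemma 3, $\delta^2\Sigma_{g^\flat}A_{g^\flat}=\Theta(D)$, where
$$\Theta=\sum_i|g_i^\flat|^2\circ S_i^{-1}.$$
This function is smooth, and $\Theta\gtrsim1$ because the sets $S_iU_i$ cover the plane. Apply (4) to the profile $(|g_i^\flat|^2)_i$ and sum over $i$, using $\mu>2$. The derivatives of $\Theta\circ S_n$ of order at most $N$ are then bounded on $B_5$, uniformly in $n$ and $\delta$.

Consequently the profiles $\Phi^\pm=((\Theta^{\pm1}\phi_n)\circ S_n)_n$ have norm $\lesssim1$. Lemma 3 at the fixed step $1/10$ gives $\Theta^{\pm1}(D)=10^{-2}\Sigma_{\Phi^\pm}A_\chi$. By Lemma 2, $\Theta(D)$ and its inverse are bounded on $\mathcal W$, uniformly in $\delta$.

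At step $\delta$, the operator
$$\delta^2\Sigma A-\Theta(D)=\delta^2\Sigma_{g-g^\flat}A_g+\delta^2\Sigma_{g^\flat}A_{g-g^\flat}$$
has norm $\lesssim\delta^\nu$. After decreasing $\delta_0$, a Neumann series inverts $\Theta^{-1}(D)\,\delta^2\Sigma A$, and hence $\Sigma A$. The inverse is independent of $(p,q,s)$ as before. ∎

## Appendix. The spaces are well defined

We include this so that no lemma of [1] is needed even to state the theorem.

**Covering.** Put $P_0=\overline{B_2}$ and $P_i=[0,1]\times[-1,1]$ for $i\ne0$. We claim that the sets $S_iP_i$ cover $\mathbb R^2$. Given $|\xi|\ge2$, choose $\lambda=2^j$, $j\ge1$, with
$$\lambda/2+(\lambda/2)^\alpha\le|\xi|\le\lambda+\lambda^\alpha .$$
Choose $\ell$ whose direction makes an angle $\vartheta\le\frac\pi{10}\lambda^{\beta-1}$ with $\xi$. In the correspondingly rotated coordinates,
$$|\xi_2|\le2\lambda\vartheta\le\lambda^\beta,\qquad0\le|\xi|-\xi_1\le\lambda\vartheta^2\le\lambda^\beta/10\le(\lambda/2)^\alpha .$$
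Thus $\lambda/2\le\xi_1\le\lambda+\lambda^\alpha$, and $\xi\in S_iP_i$ for some $i=(j,m,\ell)\in I$.

**Existence of a regular partition.** Choose $0\le\zeta_i\in C_c^\infty(U_i)$ equal to $1$ on $P_i$, using the same function for all $i\ne0$. Then $\zeta=\sum_i\zeta_i\circ S_i^{-1}\ge1$. Section 2 did not use the partition, and (4) holds with the same proof for any $N,M\ge0$. For each $N$, take $M$ so large that $(1-\alpha)M-\alpha N>2$ and sum (4) over $i$. This bounds every derivative of $\zeta\circ S_n$ on $B_5$, uniformly in $n$. Hence $\phi_i=(\zeta_i\circ S_i^{-1})/\zeta$ is a regular partition of unity.

**Independence of the partition.** Let $\mathcal W'$ be defined by another regular partition. Lemma 2 for that partition shows that $\Sigma_\Phi:\mathcal C\to\mathcal W'$ is bounded. By (10), $\mathcal W$ embeds continuously in $\mathcal W'$. The converse follows by symmetry.
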